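\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\APS}{APS}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\ga}{\gamma}

\title{Doubling and knot detection on thickened planar surfaces}
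\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a compact oriented surface of genus zero. Li, Xie and Zhang proved that the only links in $(-1,1)\times\Sigma$ whose Asaeda--Przytycki--Sikora (APS) homology has rank $2$ over $\bZ/2$ are, up to isotopy, the simple closed curves on $\{0\}\times\Sigma$. We give a short proof, which reduces the theorem to the earlier detection results for the disk and the annulus and involves no further Floer theory. The reduction combines a composition series argument in Bar-Natan's cobordism category with the doubling of a handlebody. It also shows that APS homology detects whether a link can be isotoped off a given vertical disk.
\end{abstract}

\maketitle

\section{Introduction}

Asaeda, Przytycki and Sikora \cite{APS} extended Khovanov homology \cite{Kh} to links $L$ in a thickened surface $(-1,1)\times\Sigma$. We write $\APS(L)$ for their invariant. It is Khovanov homology if $\Sigma$ is a disk or a sphere, and it is known as annular Khovanov homology if $\Sigma$ is an annulus.

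A simple closed curve on $\{0\}\times\Sigma$ has a diagram without crossings, so its APS homology has rank $2$. Xie and Zhang proposed the following converse, which extends Kronheimer and Mrowka's unknot detection theorem \cite{KM}.

\begin{conj}[\cite{XZ-torus}]\label{conj_main}
For every compact oriented surface $\Sigma$, the rank of $\APS(L;\bZ/2)$ is at least $2$, and it equals $2$ only for the links that are isotopic to simple closed curves on $\{0\}\times\Sigma$.
\end{conj}

The disk and the sphere are covered by \cite{KM}, the annulus by \cite{XZ} (see also \cite{Yang}), and the torus by \cite{XZ-torus}. Li, Xie and Zhang then settled all surfaces of genus zero. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.2]{LXZ}}]\label{thm_main}
Let $L$ be a link in the interior of $[-1,1]\times\Sigma$, where $\Sigma$ is a compact oriented surface of genus zero. Then $\rank_{\bZ/2}\APS(L;\bZ/2)\ge2$. The rank is $2$ if and only if $L$ is isotopic to a knot embedded in $\{0\}\times\Sigma$.
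\end{thm}

The proof in \cite{LXZ} has two long parts. One bounds sutured instanton homology by APS homology, using two spectral sequences and a study of instanton cobordism maps. The other uses sutured manifold decompositions to classify the links of minimal instanton homology, by cutting $\Sigma$ down to an annulus. We keep the plan of cutting down to an annulus, but need neither part. Gauge theory enters only through the statements for the disk and the annulus quoted in Theorems \ref{thm_KM} and \ref{thm_XZ}.

The cuts are provided by the next theorem, which has no hypothesis on the rank. APS homology is graded by integer combinations of isotopy classes of non-contractible simple closed curves. A collection $C$ of disjoint such curves, called an \emph{essential multicurve}, therefore specifies a summand $\APS_C(L)$ of $\APS(L;\bZ/2)$.

\begin{thm}\label{thm_arc}
Let $\Sigma\subset\bR^2$ be a compact connected surface, let $a\subset\Sigma$ be a properly embedded arc, and let $L$ be a link in the interior of $[-1,1]\times\Sigma$. Then $L$ can be isotoped off the disk $[-1,1]\times a$ if and only if every essential multicurve $C$ with $\APS_C(L)\neq0$ can be isotoped off $a$.
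\end{thm}

The proof has two ideas. The first is to embed the handlebody $H=[-1,1]\times\Sigma$ in $S^3$ and add a link $J$ outside $H$ so that $S^3\backslash(L\cup J)$ retracts onto $H\backslash L$. Such a link is obtained from the double of $H$. The boundary $c$ of $[-1,1]\times a$ is an unknot in $S^3$, and by Dehn's lemma it suffices to split $c$ from $L\cup J$. By \cite{XZ}, this can be read from the annular Khovanov homology of $L\cup J$ with axis $c$.

We have no control over $J$, and we do not compute this homology. The second idea is that it is enough to know that it depends functorially on the resolutions of $L$. A composition series argument shows that the gradings of APS homology constrain \emph{every} such functor (Proposition \ref{prop_support}).

Several ingredients have precedents. The cobordism category is Bar-Natan's \cite{BN}. Its reduction to incompressible surfaces goes back to Asaeda--Frohman \cite{AF}, and its relation with APS homology to Boerner \cite{Boe}. The closest work to Section \ref{sec_modules} is that of Queffelec--Wedrich \cite{QW}, who show that a foam version of the category is non-negatively graded and, in characteristic zero and away from the sphere and torus, that its idempotent-completed degree zero part is semisimple. Over $\bZ/2$ we use instead the triangularity argument familiar from cellular algebras \cite{GL}. Detection results have been obtained before by placing a link or tangle inside a larger link, for example in \cite{HW,Yang}.

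Section \ref{sec_prelim} fixes notation and states the results that we quote. Section \ref{sec_modules} contains the composition series argument, Section \ref{sec_arc} proves Theorem \ref{thm_arc}, and Section \ref{sec_main} deduces Theorem \ref{thm_main}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation and conventions}
Links are non-empty, and coefficients are in $\bZ/2$ unless indicated. We write $A$ for the annulus. Until Section \ref{sec_main}, $\Sigma$ is a compact connected surface in $\bR^2$.

A \emph{multicurve} is a closed $1$--manifold $C$, possibly empty, in the interior of $\Sigma$. It has $|C|$ components, and it is \emph{essential} if none of them is contractible in $\Sigma$. For an isotopy class $\ga$ of non-contractible simple closed curves, let $n_\ga(C)$ be the number of components of $C$ in the class $\ga$. These numbers determine an essential multicurve up to isotopy. If $C$ is essential, we write $C\le C'$ when $n_\ga(C)\le n_\ga(C')$ for all $\ga$. Equivalently, $C$ is isotopic to a union of components of $C'$.

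\subsection{The cobordism category}\label{subsec_cob}
We use the dotted category $\Cob(\Sigma)$ of \cite[Section 11]{BN}. Its objects are the multicurves. The vector space $\Hom(C,C')$ is spanned by the compact surfaces $S$ properly embedded in $[0,1]\times\Sigma$ with boundary $(\{0\}\times C)\cup(\{1\}\times C')$, whose components may carry dots. They are taken modulo isotopy rel boundary and the following relations.
\begin{enumerate}
\item[(R1)] A sphere bounding a ball that misses the rest of $S$ equals $0$ if it has no dot, and $1$ if it has one dot.
\item[(R2)] A surface with two dots on one component is $0$.
\item[(R3)] If $E$ is an embedded disk with $E\cap S=\partial E$, then $S$ is the sum of the two surfaces obtained by compressing along $E$ and putting a dot on one of the two copies of $E$.
\end{enumerate}
The category is graded by $\deg S=-\chi(S)+2\cdot\#\{\text{dots}\}$. Every multicurve is the boundary of a unique compact region of $\bR^2$. A cobordism, together with the regions at its two ends, bounds a compact region of $[0,1]\times\bR^2$. We use these regions to orient all multicurves and cobordisms compatibly.

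A link diagram $D$ on $\Sigma$ with $k$ crossings has resolutions $D_v$ for $v\in\{0,1\}^k$, and each edge of the cube gives a saddle cobordism between two of them. For a linear functor $M$ from $\Cob(\Sigma)$ to vector spaces, set
\[
M[D]=\bigoplus_{v\in\{0,1\}^k}M(D_v),
\]
with differential the sum of the maps induced by the saddles. This is a complex because disjoint saddles commute.

\subsection{APS homology}\label{subsec_APS}
Khovanov's TQFT is a functor on $\Cob(\Sigma)$ that assigns to a multicurve a tensor product of copies of $(\bZ/2)[x]/(x^2)$, one for each circle. Merges, splits and dots act by multiplication, by the coproduct $1\mapsto1\otimes x+x\otimes1$, $x\mapsto x\otimes x$, and by $x$. It respects degrees if $\deg1=-1$ and $\deg x=1$, which is minus the usual quantum grading.

Denote the basis $1,x$ by $\bfv_+,\bfv_-$ on a contractible circle and by $\bfw_+,\bfw_-$ on a non-contractible one. For a product of basis elements, let $\kappa_\ga$ be the number of factors $\bfw_+$ minus the number of factors $\bfw_-$ on circles in the class $\ga$. Put $\kappa=\sum_\ga\kappa_\ga$.

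Among the three circles involved in a saddle, the number of non-contractible ones is $0$, $2$ or $3$, and if there are exactly two then they are isotopic. One checks from the formulas above that no birth, death, saddle or dot increases $\kappa$. The parts of the maps that preserve $\kappa$ thus define a functor $V$ on $\Cob(\Sigma)$; compare \cite{Rob,Win}. It agrees with Khovanov's TQFT on moves that involve only contractible circles. It vanishes on dots on non-contractible circles and on saddles that involve three non-contractible circles. On the remaining saddles it is given by
\begin{equation}\label{eqn_saddles}
\begin{aligned}
\bfv_+\otimes\bfw_\pm&\mapsto\bfw_\pm, & \bfv_-\otimes\bfw_\pm&\mapsto0, & \bfw_\pm&\mapsto\bfv_-\otimes\bfw_\pm,\\
\bfw_\pm\otimes\bfw_\mp&\mapsto\bfv_-, & \bfw_\pm\otimes\bfw_\pm&\mapsto0,\\
\bfv_+&\mapsto\bfw_+\otimes\bfw_-+\bfw_-\otimes\bfw_+, & \bfv_-&\mapsto0.
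\end{aligned}
\end{equation}
These are the maps that define APS homology; in the notation of \cite[Section 2.2]{LXZ}, $\bfw_+$ and $\bfw_-$ correspond to the counterclockwise and clockwise orientations. So $\APS(L)=H(V[D])$ for any diagram $D$ of $L$.

The functor $V$ preserves every $\kappa_\ga$, and the resulting gradings of $\APS(L)$ are link invariants \cite{APS}. The formulas \eqref{eqn_saddles} are unchanged when $\bfw_+$ and $\bfw_-$ are exchanged on all circles of one class, which proves the following.

\begin{lem}\label{lem_symmetry}
For each $\ga$, there is an automorphism of $\APS(L)$ that negates $\kappa_\ga$ and preserves $\kappa_\delta$ for all $\delta\ne\ga$. \qed
\end{lem}

\begin{defn}
For an essential multicurve $C$, let $V_C$ be the summand of the functor $V$ on which $\kappa_\ga=n_\ga(C)$ for all $\ga$, and let $\APS_C(L)=H(V_C[D])$.
\end{defn}

Directly from the definition,
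\begin{equation}\label{eqn_triangular}
\dim V_C(C)=1,\qquad\text{and}\qquad V_C(C')\ne0\ \Longrightarrow\ C\le C'.
\end{equation}

\subsection{Annular Khovanov homology}
When $\Sigma=A$, we write $\AKh(L)$ for $\APS(L)$ and $\AKh(L,i)$ for its summand with $\kappa=i$. We use the following detection results.

\begin{thm}[\cite{KM}]\label{thm_KM}
A link in a $3$--ball with $\rank_{\bZ/2}\Kh(L;\bZ/2)\le2$ is the unknot.
\end{thm}

This form of the theorem incorporates the standard facts that the rank for an $m$--component link is at least $2^m$ and is twice the rank of the reduced homology.

\begin{thm}[{\cite[Theorem 1.3]{XZ}}]\label{thm_XZ}
Let $L$ be a link in $[-1,1]\times A$.
\begin{enumerate}
\item[(a)] If $\AKh(L,i;\bQ)=0$ for all $i\ne0$, then $L$ lies in a $3$--ball.
\item[(b)] If $\AKh(L,n;\bQ)\cong\bQ$ and $\AKh(L,i;\bQ)=0$ for all $i>n$, then $L$ is isotopic to the closure of an $n$--strand braid.
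\end{enumerate}
\end{thm}

By the universal coefficient theorem, $\dim_\bQ\AKh(L,i;\bQ)\le\dim_{\bZ/2}\AKh(L,i)$. Also, $\AKh(L;\bC)$ is a representation of $\mathfrak{sl}_2(\bC)$ whose weight grading is $\kappa$ \cite[Theorem 1]{GLW}. Finally, we need the standard functoriality of $\AKh$.

\begin{thm}[{\cite[Theorem 4 and Section 11]{BN}, \cite[Section 5 and Appendix]{GLW}}]\label{thm_functorial}
Over $\bZ/2$, each $\AKh(\,\cdot\,,i)$ is a functor on the category of oriented links in $[-1,1]\times A$ and oriented dotted link cobordisms up to isotopy rel boundary. Births, deaths, saddles and dots act on the chain complex through $V$, and a cobordism $S$ lowers the quantum grading by $\deg S$. The relations \textup{(R1)--(R3)} hold.
\end{thm}

We recall how the coefficients and the dots are handled. Bar-Natan's maps and homotopies are integral combinations of cobordisms in $[0,1]\times A$, so one may reduce modulo $2$, which removes the sign ambiguity, and apply $V$. The action of a dot changes by a chain homotopy when the dot passes a crossing, so dots can slide along a cobordism and out of the way of any movie move. In (R1) and (R3), the sphere or neck is filled by a ball or a three-dimensional $1$--handle whose interior misses the cobordism. After shrinking it, the sphere or neck appears in the movie as a small contractible circle without crossings, where the relations are identities in $(\bZ/2)[x]/(x^2)$.

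\section{Modules over the cobordism category}\label{sec_modules}

Fix a diagram $D$ of a link $L$ in $(-1,1)\times\Sigma$. Let $\clO$ be the finite set of multicurves that are unions of components of some resolution $D_v$. By a \emph{module} we mean a degree-respecting linear functor from the full subcategory of $\Cob(\Sigma)$ on $\clO$ to finite-dimensional graded vector spaces. Each $V_C$ is an example. Submodules are graded, and we identify modules that differ by a grading shift. Every module has finite total dimension, and hence a composition series.

The main result of this section is the following.

\begin{prop}\label{prop_support}
If $M$ is a module with $H(M[D])\ne0$, then there are essential multicurves $C\le C'$ in $\clO$ such that $M(C)\ne0$ and $\APS_{C'}(L)\ne0$.
\end{prop}

\subsection{Simple modules}
The only topological input is the next lemma, which is proved in Section \ref{subsec_End}.

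\begin{lem}\label{lem_End}
Let $C$ be essential. Let $I_C\subset\End(C)$ be spanned by the morphisms of positive degree and the morphisms that factor through a union of some, but not all, components of $C$. Then $\End(C)$ is spanned by $\id_C$ and $I_C$.
\end{lem}

Say that $C\in\clO$ is \emph{minimal} for a non-zero module $P$ if $P(C)\ne0$ and $|C|$ is as small as possible subject to this condition.

\begin{lem}\label{lem_simple}
If $C$ is minimal for a simple module $P$, then $C$ is essential, and $P$ is determined up to isomorphism by $C$.
\end{lem}

\begin{proof}
Suppose $C$ has a contractible component, and take an innermost one. Applying (R3) to the cylinder over it writes $\id_C$ as a sum of two morphisms that factor through the union of the other components. Then $P(C)=0$ by minimality, a contradiction.

Let $p\in P(C)$ be a non-zero homogeneous element of the highest degree. Then $I_C$ annihilates $p$, so by Lemma \ref{lem_End} it is the whole annihilator of $p$ in $\End(C)$. As $P$ is simple, it is generated by any non-zero homogeneous element. Therefore the map $\Hom(C,C')\to P(C')$, $f\mapsto fp$, is onto for each $C'\in\clO$. For the same reason, a homogeneous $f$ lies in its kernel if and only if $gfp=0$ for all $g\in\Hom(C',C)$, that is, if and only if $gf\in I_C$ for all such $g$. This describes $P$ as a quotient of $\Hom(C,\,\cdot\,)$ in terms of $C$ alone.
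\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_support}]
Call a module $N$ \emph{acyclic} if $H(N[D])=0$. A short exact sequence of modules gives a long exact sequence of these homology groups, so some composition factor of $M$ is not acyclic. Let $C$ be minimal for that factor. Then $C$ is essential and $M(C)\ne0$.

Consider the pairs $(P,C')$ in which $P$ is a simple module that is not acyclic, $C'$ is minimal for $P$, and $C\le C'$. We have just found one. Choose such a pair with $|C'|$ as large as possible.

Let $Q$ be a factor in a composition series of $V_{C'}$, and let $C''$ be minimal for $Q$. By \eqref{eqn_triangular} we have $C'\le C''$. There are two cases.
\begin{enumerate}
\item If $|C''|>|C'|$, then $Q(C')=0$, and $Q$ is acyclic by the choice of $C'$.
\item If $|C''|=|C'|$, then $C''$ is isotopic to $C'$, hence isomorphic to it in $\Cob(\Sigma)$. So $Q(C')\ne0$, the multicurve $C'$ is minimal for $Q$, and $Q\cong P$ by Lemma \ref{lem_simple}.
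\end{enumerate}
Since $\dim V_{C'}(C')=1$, the second case occurs exactly once in the series. The long exact sequences now give
\[
\APS_{C'}(L)=H(V_{C'}[D])\cong H(P[D])\ne0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem_End}}\label{subsec_End}
By (R3), $\End(C)$ is spanned by dotted surfaces $S$ that admit no compression along a curve essential in $S$. The components of such a surface are two-sided and, by the loop theorem, $\pi_1$--injective. As $\pi_1(\Sigma)$ is free, the closed ones are spheres, and we remove them by (R1), starting with an innermost one. No component is a disk, because $C$ is essential. Hence $\deg S>0$ unless $S$ is a union of $|C|$ annuli without dots, which we now assume.

Suppose some annulus has both boundary circles on $\{0\}\times\Sigma$. Every such annulus is parallel into $\{0\}\times\Sigma$ by \cite[Corollary 3.2]{Wal}. Pushing an innermost one into a collar of $\{0\}\times\Sigma$ factors $S$ through $C$ with two components deleted. So $S\in I_C$.

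Otherwise each annulus has one boundary circle at each end of $[0,1]\times\Sigma$, and we claim that $S=\id_C$. Choose disjoint arcs $a_j$ that cut $\Sigma$ into a disk and meet $C$ minimally, and make $S$ transverse to the squares $[0,1]\times a_j$. Circles of intersection are null-homotopic, so they bound disks in $S$ and can be removed by the usual innermost disk argument. An arc of intersection with both endpoints at the same end would be boundary-parallel in its annulus. It would give a homotopy rel endpoints from a subarc of $a_j$ to a subarc of $C$, contrary to minimality. So all the arcs run from one end to the other, and after an isotopy rel boundary $S$ meets each square in $[0,1]\times(C\cap a_j)$.

Since $C$ is essential, each annulus meets some square. The squares therefore cut both $S$ and $[0,1]\times C$ into systems of disjoint disks in a ball, with the same boundary. Two such systems are isotopic rel boundary, and the claim follows. \qed

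\section{Proof of Theorem \ref{thm_arc}}\label{sec_arc}

Throughout this section, $H$ denotes the handlebody $[-1,1]\times\Sigma$ and $L$ is a link in its interior.

\subsection{Doubling}

\begin{lem}\label{lem_double}
There are an embedding $H\subset S^3$ and a link $J\subset S^3\backslash H$ such that $S^3\backslash(L\cup J)$ retracts onto $H\backslash L$.
\end{lem}

\begin{proof}
Let $Z=H\cup_{\partial H}\overline H$ be the double of $H$, and let $\overline L\subset\overline H$ be the copy of $L$. Folding $Z$ onto $H$ gives a retraction
\[
r:Z\backslash(L\cup\overline L)\to H\backslash L.
\]
By the Lickorish--Wallace theorem \cite{Lic,Wallace}, there are links $J'\subset Z$ and $J_0\subset S^3$ with $Z\backslash J'\cong S^3\backslash J_0$. Since $H$ is a regular neighborhood of a graph in $Z$, general position allows us to take $J'$ disjoint from $H\cup\overline L$. Then $H$ and $\overline L$ become subsets of $S^3\backslash J_0$. Put $J=J_0\cup\overline L$. The space $S^3\backslash(L\cup J)=Z\backslash(L\cup\overline L\cup J')$ contains $H\backslash L$, and the restriction of $r$ is the required retraction.
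\end{proof}

Fix the embedding and the link $J$, orient $S^3$ compatibly with $H$, and orient $J$ arbitrarily. Let $\Delta=[-1,1]\times a$ and $c=\partial\Delta$. The curve $c$ is an unknot in $S^3$, so we may identify $S^3\backslash c$ with the interior of $[-1,1]\times A$, preserving orientations. All annular Khovanov homology groups in this section are taken in $S^3\backslash c$.

Identify $\Sigma$ with $\{0\}\times\Sigma\subset H$, and let $D$ be a diagram of $L$ on $\Sigma$. For $i\in\bZ$ and a multicurve $C$, define
\[
M_i(C)=\AKh(C\cup J,i),
\]
graded by minus the quantum grading. A cobordism $S\subset[0,1]\times\Sigma$, oriented as in Section \ref{subsec_cob}, acts through the link cobordism $S\cup([0,1]\times J)$, which has the same degree as $S$. The balls and necks in (R1) and (R3) lie in $[0,1]\times\Sigma$ and so miss $[0,1]\times J$. By Theorem \ref{thm_functorial}, $M_i$ is a module.

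\begin{lem}\label{lem_ss}
There is a spectral sequence from $H(M_i[D])$ to $\AKh(L\cup J,i)$.
\end{lem}

\begin{proof}
We may assume that $L$ coincides with $D$ outside tiny neighborhoods of the crossings. Change the identification of $S^3\backslash c$ by an isotopy so that $\Sigma$ is horizontal near each crossing of $D$, with its positive normal pointing up, and so that the projection of $D\cup J$ to $A$ is otherwise generic. We obtain a diagram of $L\cup J$ whose crossings include those of $D$, and smoothing the latter according to $v$ gives a diagram of $D_v\cup J$. Filter the complex for $\AKh(L\cup J,i)$ by the number of $1$--smoothings at the crossings of $D$. The first page is $\bigoplus_v\AKh(D_v\cup J,i)$, and its differential is the sum of the saddle maps. This is $M_i[D]$.
\end{proof}

\subsection{Isotoping the link off the disk}

\begin{proof}[Proof of Theorem \ref{thm_arc}]
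If $L$ can be isotoped off $\Delta$, choose $D$ disjoint from $a$. When $\APS_C(L)\ne0$, we have $C\le D_v$ for some $v$ by \eqref{eqn_triangular}, so $C$ can be isotoped off $a$.

Conversely, assume the condition on $\APS(L)$. We claim that $\AKh(L\cup J,i)=0$ for all $i\ne0$. If this fails for some $i\neq0$, then $H(M_i[D])\ne0$ by Lemma \ref{lem_ss}. Proposition \ref{prop_support} gives essential multicurves $C\le C'$ with $M_i(C)\ne0$ and $\APS_{C'}(L)\ne0$. By assumption $C'$ can be isotoped off $a$, and hence so can $C$. After this isotopy, $C\cup J$ lies in the open ball $S^3\backslash\Delta\subset S^3\backslash c$. It then has an annular diagram contained in a disk, so $M_i(C)=0$. This contradiction proves the claim.

By Theorem \ref{thm_XZ}(a), $L\cup J$ lies in a ball in $S^3\backslash c$. The complementary ball contains $c$, so $c$ is null-homotopic in $S^3\backslash(L\cup J)$. Applying the retraction of Lemma \ref{lem_double} shows that $c\subset\partial H$ is null-homotopic in $H\backslash L$. By Dehn's lemma, $c$ bounds a properly embedded disk $\Delta'\subset H\backslash L$. Since $H$ is irreducible, an ambient isotopy of $H$ carries $\Delta'$ to $\Delta$, and this isotopy moves $L$ off $\Delta$.
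\end{proof}

\section{Proof of the main theorem}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A knot embedded in $\{0\}\times\Sigma$ has APS homology of rank $2$. So both assertions follow once we show that every link $L$ with $\rank\APS(L)\le2$ is isotopic to such a knot. As APS homology is a tensor product over the components of $\Sigma$, it suffices to treat connected $\Sigma$. If $\Sigma$ is a sphere, we may remove a small disk away from a diagram of $L$ without changing the complex. Thus we can assume $\Sigma\subset\bR^2$, and we use induction on the number $b\geq1$ of its boundary components.

For $b=1$, apply Theorem \ref{thm_KM}. For $b=2$, the $\mathfrak{sl}_2(\bC)$--representation $\AKh(L;\bC)$ has dimension at most $2$, so either all its weights are zero or it is the standard representation. In the first case $L$ lies in a ball by Theorem \ref{thm_XZ}(a), so $\AKh(L)\cong\Kh(L)$ and $L$ is the unknot. In the second case Theorem \ref{thm_XZ}(b) shows that $L$ is the closure of a $1$--strand braid, which is the core of $\{0\}\times A$.

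Now let $b\ge3$. If two different gradings $\kappa_\ga$ and $\kappa_\delta$ each took a non-zero value on $\APS(L)$, then by Lemma \ref{lem_symmetry} the pair $(\kappa_\ga,\kappa_\delta)$ would take at least four values, contrary to $\rank\APS(L)\le2$. Hence there is a non-contractible simple closed curve $\ga$ such that every $C$ with $\APS_C(L)\ne0$ is isotopic to a union, possibly empty, of parallel copies of $\ga$.

The curve $\ga$ separates $\Sigma$, and one of its sides contains two components of $\partial\Sigma$. Join them by an arc $a$ disjoint from $\ga$. By Theorem \ref{thm_arc}, $L$ can be isotoped into $[-1,1]\times\Sigma'$, where $\Sigma'\subset\Sigma$ is obtained by cutting along $a$. The surface $\Sigma'$ is connected and has $b-1$ boundary components. A circle in $\Sigma'$ is contractible in $\Sigma'$ if and only if it is contractible in $\Sigma$, so a diagram on $\Sigma'$ has the same APS complex in the two surfaces. By induction, $L$ is isotopic to a knot embedded in $\{0\}\times\Sigma'\subset\{0\}\times\Sigma$.
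\end{proof}

\end{document}
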